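\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcounter{pcounter}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Spectral Multiplicity in the Uniform Norm and in $L^{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

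\section{Introduction}

This paper studies a problem of ergodic theory: how many orbits are needed to generate a space of functions, and how does the answer depend on the norm? We begin with the definitions. Banach spaces are real unless we say otherwise, $\TT=\RR/\ZZ$, and $e(t)=e^{2\pi it}$.

\begin{definition}
Let $U$ be an invertible isometry of a separable Banach space $E$. For $f=(f_{1},\dots,f_{k})\in E^{k}$, let $[f]$ be the closed span of $\{U^{n}f_{j}:n\in\ZZ,\ 1\leq j\leq k\}$. The \emph{multiplicity} $\mult(E,U)$ is the least $k$ such that $[f]=E$ for some $f\in E^{k}$, or $\infty$ if there is none.
\end{definition}

\begin{definition}
Let $T$ be an ergodic automorphism of a standard probability space $(X,\mu)$. For $1\leq p<\infty$, let $m_{p}(T)$ be the multiplicity of $f\mapsto f\circ T$ on $L^{p}(X,\mu)$. For a homeomorphism $S$ of a compact metrizable space $Y$, the \emph{topological multiplicity} $\Mult(S)$ is the multiplicity of $f\mapsto f\circ S$ on $C(Y)$. We call $(Y,S)$ a \emph{strictly ergodic model} of $T$ if it is minimal, has a unique invariant probability measure $\nu$, and $(Y,\nu,S)\cong(X,\mu,T)$.
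\end{definition}

The number $m_{2}(T)$ is the usual maximal spectral multiplicity. Indeed, if $(f_{j})$ generates complex $L^{2}$, then so does $(\operatorname{Re}f_{j}+t\operatorname{Im}f_{j})$ for almost every real $t$, because in each fiber of the spectral decomposition some minor is a polynomial in $t$ which is nonzero at $t=i$. Our results therefore hold for complex scalars too. By the mean ergodic theorem, restricting to functions of mean zero does not change $m_{2}(T)$, unless $X$ is a point.

Strictly ergodic models always exist, by the theorem of Jewett and Krieger \cite{Jewett,Krieger}. The following is known about the numbers just defined.

\begin{list}{Property \arabic{pcounter}:~}{\usecounter{pcounter}}
\item $m_{p}(T)\leq m_{q}(T)\leq\Mult(S)$ if $p\leq q$ and $S$ is a model of $T$, since an equivariant bounded map with dense image sends generators to generators.
\item If $T$ has positive entropy, then $m_{p}(T)=\infty$. This is due to Iwanik \cite{Iwanik} for $p>1$. The case $p=1$, which answers a question of Thouvenot, is due to Hu, Xu and Zhang \cite{HXZ}.
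\item If $T$ is Gaussian, then $m_{p}(T)=m_{2}(T)$ for $1<p<\infty$ (Iwanik and de Sam Lazaro \cite{IS}).
\item An aperiodic subshift with $c(n)$ words of length $n$ has $\Mult(S)\leq 2k$ if $\liminf c(n)/n\leq k\in\NN$ (Burguet and Shi \cite{BS}).
\end{list}

Burguet and Shi, who introduced topological multiplicity, asked whether the Jewett--Krieger theorem can be made to preserve multiplicity \cite[Question 2.5]{BS}. Our main result is that it can.

\begin{theorem}\label{T:model}
Every ergodic automorphism $T$ of a standard probability space has a strictly ergodic model $(Y,S)$ with
\[\Mult(S)=m_{2}(T).\]
If the measure is nonatomic, $Y$ can be taken to be a Cantor set.
\end{theorem}

With Property 1, this determines the $L^{p}$-multiplicity for all $p\geq2$.

\begin{cor}\label{C:Lp}
If $T$ is ergodic, then $m_{p}(T)=m_{2}(T)$ for $2\leq p<\infty$.
\end{cor}

No other exponent has this property.

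\begin{theorem}\label{T:skew}
Let $\alpha$ be irrational and let $T(x,y)=(x+\alpha,y+x)$ on $\TT^{2}$. Then
\[m_{p}(T)=1\mbox{ for }1\leq p<2,\qquad m_{p}(T)=\infty\mbox{ for }2\leq p<\infty.\]
\end{theorem}

This skew shift is spectrally isomorphic to the product of a rotation and a Bernoulli shift, to which Property 2 applies. Thus $m_{p}$ is a spectral invariant of ergodic automorphisms if and only if $p\geq2$.

Outside Hilbert space, upper bounds on multiplicity are usually obtained from Rokhlin towers. One might hope to get the case $m_{2}(T)=1$ of Corollary \ref{C:Lp} in this way, by showing that simple spectrum implies funny rank one (Definition \ref{D:funny}). El Abdalaoui and Lema\'nczyk \cite{EL} recount this question and disprove the implication for actions of certain torsion groups. We know of no earlier counterexample for $\ZZ$. Section \ref{S:funny} gives one, by a short argument independent of the rest of the paper.

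\begin{theorem}\label{T:funny}
There is a mixing automorphism which has simple spectrum and does not have funny rank one.
\end{theorem}

We will need the following notion, used in \cite{Hayes} following Voiculescu.

\begin{definition}
A linear subspace $W$ of a normed space \emph{$\eps$-contains} a set $F$, written $F\subseteq_{\eps}W$, if every point of $F$ has distance less than $\eps$ from $W$.
\end{definition}

Hayes measures a Banach space representation by transferring finitely many vectors to finite models and finding the smallest subspace which $\eps$-contains their images. Different norms can then be compared inside the finite models. In \cite[Section 3]{Hayes} the dimension of a noncommutative $L^{p}$-space comes out independent of $p$, because the unit balls of the models have bounded volume ratio.

Our argument resembles this scheme, with orbit segments of length $N$ as the finite models. Linear dimension per unit length is too coarse for our purpose, since it assigns $0$ to a rotation. So we require the $\eps$-containing subspace to be translation invariant, and we count its generators. Without invariance, the passage from $l^{2}$ to $l^{\infty}$ is Kashin's theorem \cite{Kashin}, itself a consequence of bounded volume ratio. Section \ref{S:words} proves a translation invariant substitute, which applies to most orbit segments. Section \ref{S:model} builds a model in which only those segments occur. Theorem \ref{T:skew} is proved in Section \ref{S:skew}.

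\section{Passing From $l^{2}$ to $l^{\infty}$ in a Finite Model}\label{S:words}

In this section we show that a sequence which is close in mean square to an invariant subspace with $k$ generators is uniformly close to a random invariant subspace with $k$ generators.

Let $\A$ be the algebra of rapidly decreasing real sequences on $\ZZ$. The product is convolution, written $au$. The transform $\widehat{a}(\theta)=\sum_{t}a(t)e(-t\theta)$ is smooth on $\TT$ and has symmetric support. Every smooth, real, even function on $\TT$ is the transform of an element of $\A$.

\begin{definition}
Fix $N\geq2$ and let $I_{l}=\{lN,\dots,lN+N-1\}$ for $l\in\ZZ$. For $u\in\A$ and $2\leq q<\infty$ set
\[|u|_{q}=\sum_{l\in\ZZ}(1+l^{2})\Big(\frac{1}{N}\sum_{t\in I_{l}}|u(t)|^{q}\Big)^{1/q},\qquad |u|_{\infty}=\sum_{l\in\ZZ}(1+l^{2})\max_{t\in I_{l}}|u(t)|.\]
For $u\in\A^{M}$ set $|u|_{q}=\sum_{j}|u_{j}|_{q}$. We write $\dist_{q}$ for the corresponding distance.
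\end{definition}

Note that $|u|_{2}\leq|u|_{\infty}\leq\sqrt{N}|u|_{2}$.

\begin{proposition}\label{P:main}
For all $M\in\NN$ and $\eta>0$ there is a $\delta>0$ with the following property. Given $N\geq2$, $k\geq1$ and $P\in\A^{M\times k}$, there is a random matrix $Q\in\A^{M\times k}$, taking finitely many values, such that
\[\EE\,\dist_{\infty}(w,Q\A^{k})<\eta\]
for every $w\in\A^{M}$ with $|w|_{2}\leq3M$ and $\dist_{2}(w,P\A^{k})<\delta$.
\end{proposition}

It is essential that $\delta$ does not depend on $N$ and that $Q$ does not depend on $w$.

The plan is as follows. We take a sparse random set of frequencies away from $P$ and use it to reproduce the error. The new error is a random sum, so it is controlled in $l^{12}$. Truncation splits it into a uniformly small part and a part much smaller in $l^{2}$ than the original error, and we repeat with the latter. Alternating random choices with truncation is the method of de Leeuw, Kahane and Katznelson \cite{LKK}. The use of a fresh random sample at each step is as in Gross \cite{Gross}. Throughout this section $C$ denotes an absolute constant.

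\begin{lemma}\label{L:square}
There are $\phi_{r}\in\A$, $0\leq r\leq N/2$, such that $\sum_{r}\widehat{\phi}_{r}=1$, the supports of $\widehat{\phi}_{r}$ and $\widehat{\phi}_{r'}$ are disjoint when $|r-r'|\geq2$, and
\[\EE\Big|\sum_{r}\zeta_{r}\phi_{r}u\Big|_{12}\leq C\sigma|u|_{2}\]
for all $u\in\A$ and all independent real random variables $\zeta_{r}$ of mean zero and variance at most $\sigma^{2}$.
\end{lemma}

\begin{proof}
Fix a real even $\psi\in C_{c}^{\infty}(-1,1)$ with $\sum_{d\in\ZZ}\psi(x-d)=1$, and let $\Psi(y)=\int\psi(x)e(xy)\,dx$. For $d\in\ZZ/N\ZZ$ put
\[\psi_{d}(t)=\frac{1}{N}e(dt/N)\Psi(t/N),\qquad\mbox{so that}\qquad\widehat{\psi}_{d}(\theta)=\sum_{n\equiv d\ (N)}\psi(N\theta-n).\]
Let $\phi_{r}$ be the sum of $\psi_{d}$ over the one or two residues $d=\pm r$. These sequences are real and have the first two properties.

Put $c_{r,l}=\max_{t\in I_{l}}|\phi_{r}u(t)|$. We claim that
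\begin{equation}\label{E:square}
\sum_{l}(1+l^{2})\Big(\sum_{r}c_{r,l}^{2}\Big)^{1/2}\leq C|u|_{2}.
\end{equation}
By the triangle inequality we may assume that $u$ is supported in one block $I_{m}$ and that $\frac{1}{N}\sum_{s}u(s)^{2}=1$. Then $|\psi_{d}u(t)|=|F_{d}(t/N)|$, where
\[F_{d}(y)=\frac{1}{N}\sum_{s\in I_{m}}e(-ds/N)\Psi(y-s/N)u(s).\]
Parseval's identity on $\ZZ/N\ZZ$ and the rapid decay of $\Psi$ and $\Psi'$ give
\[\sum_{d}\big(|F_{d}(y)|^{2}+|F_{d}'(y)|^{2}\big)\leq C(1+|l-m|)^{-8}\qquad(l\leq y\leq l+1).\]
Since $\max_{[l,l+1]}|F_{d}|^{2}\leq2\int_{l}^{l+1}(|F_{d}|^{2}+|F_{d}'|^{2})$, we get $(\sum_{r}c_{r,l}^{2})^{1/2}\leq C(1+|l-m|)^{-4}$. Now (\ref{E:square}) follows from $1+l^{2}\leq2(1+m^{2})(1+|l-m|)^{2}$ and $|u|_{2}=1+m^{2}$.

By symmetrization we may multiply the $\zeta_{r}$ by independent random signs, at the cost of a factor $2$. Condition on $(\zeta_{r})$. Jensen's inequality, and Khintchine's inequality at each $t$, show that the average over the signs of
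\[\Big(\frac{1}{N}\sum_{t\in I_{l}}\Big|\sum_{r}\pm\zeta_{r}\phi_{r}u(t)\Big|^{12}\Big)^{1/12}\]
is at most $C(\sum_{r}\zeta_{r}^{2}c_{r,l}^{2})^{1/2}$. The expectation of this is at most $C\sigma(\sum_{r}c_{r,l}^{2})^{1/2}$. Multiply by $1+l^{2}$, sum over $l$, and apply (\ref{E:square}).
\end{proof}

\begin{lemma}\label{L:multipliers}
Let $0<\kappa\leq1/(2M)$. There are random elements $a_{0},\dots,a_{M}\in\A$, defined on a finite probability space, such that $\widehat{a}_{0},\dots,\widehat{a}_{M}$ always have pairwise disjoint supports and, for all $u\in\A$,
\[\EE|u-a_{0}u|_{12}\leq C\sqrt{M\kappa}\,|u|_{2},\qquad\EE|u-a_{j}u|_{12}\leq C\kappa^{-1}|u|_{2}\quad(1\leq j\leq M).\]
\end{lemma}

\begin{proof}
Let $p_{0}=1-M\kappa$ and $p_{1}=\dots=p_{M}=\kappa$. Let $\omega_{r}$, $0\leq r\leq N/2+1$, be independent labels, equal to $j$ with probability $p_{j}$. Put
\[\xi_{j,r}=p_{j}^{-2}1_{\{\omega_{r}=\omega_{r+1}=j\}},\qquad a_{j}=\sum_{r}\xi_{j,r}\phi_{r}.\]
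If $j\neq j'$ and $\xi_{j,r}\xi_{j',r'}\neq0$, then $|r-r'|\geq2$. Hence the supports are disjoint. We have $u-a_{j}u=\sum_{r}(1-\xi_{j,r})\phi_{r}u$. The coefficients have mean zero and variance $p_{j}^{-2}-1$, which is at most $8M\kappa$ for $j=0$ and at most $\kappa^{-2}$ otherwise. Those with $r$ even are independent, and so are those with $r$ odd. Apply Lemma \ref{L:square} to the two sums separately.
\end{proof}

\begin{lemma}\label{L:truncate}
For $u\in\A^{M}$ and $\lambda>0$, we can write $u=u'+u''$ in $\A^{M}$ with
\[|u'|_{\infty}\leq\lambda|u|_{12},\qquad|u''|_{2}\leq\lambda^{-5}|u|_{12}.\]
\end{lemma}

\begin{proof}
Work in one coordinate and one block, on which $u$ has normalized $l^{12}$-norm $c>0$. Let $u''=u1_{\{|u|>\lambda c\}}$ there. Then $|u'|\leq\lambda c$, and $|u''|^{2}\leq(\lambda c)^{-10}|u|^{12}$ has average at most $\lambda^{-10}c^{2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
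Let $C_{1}=C(\sqrt{M}(3M+2)+1)$, with $C$ from Lemma \ref{L:multipliers}. Put $\delta_{n}=2^{-n}\delta$, where $\delta$ is so small that
\begin{equation}\label{E:delta}
\delta^{2/3}\leq\frac{1}{2M},\qquad C_{1}\sum_{n\geq0}\delta_{n}^{1/6}<\frac{1}{2}\min(\eta,1).
\end{equation}
Independently for each $n\geq0$, let $a_{0}^{(n)},\dots,a_{M}^{(n)}$ be given by Lemma \ref{L:multipliers} with $\kappa=\delta_{n}^{2/3}$.

We first define the matrices. The supports of the $\widehat{a}_{j}^{(n)}$ are disjoint, compact and symmetric. So there are $b_{j}^{(n)}\in\A$ with $b_{j}^{(n)}a_{j}^{(n)}=a_{j}^{(n)}$ and $b_{j}^{(n)}a_{j'}^{(n)}=0$ for $j'\neq j$. Let $E_{j1}$ be the $M\times k$ matrix units in the first column, and set
\[P_{0}=P,\qquad P_{n+1}=b_{0}^{(n)}P_{n}+\sum_{j=1}^{M}b_{j}^{(n)}E_{j1}.\]
For $v=P_{n}f$ with $f\in\A^{k}$, and any $z\in\A^{M}$, we have
\begin{equation}\label{E:range}
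a_{0}^{(n)}v+(a_{1}^{(n)}z_{1},\dots,a_{M}^{(n)}z_{M})\in P_{n+1}\A^{k}.
\end{equation}
Indeed, this vector is the image of $a_{0}^{(n)}f+(\sum_{j\geq1}a_{j}^{(n)}z_{j},0,\dots,0)$ under $P_{n+1}$.

Now let $w$ be as in the statement. We construct decompositions $w=v_{n}+s_{n}+z_{n}$, depending only on the random choices with index less than $n$, such that
\[v_{n}\in P_{n}\A^{k},\qquad\EE|s_{n}|_{\infty}\leq C_{1}\sum_{m<n}\delta_{m}^{1/6},\qquad\EE|z_{n}|_{2}\leq\delta_{n}.\]
For $n=0$ this is the hypothesis on $w$, with $s_{0}=0$. Suppose it is done for $n$. Then $\EE|v_{n}|_{2}\leq3M+2$. Let $v_{n+1}$ be the vector in (\ref{E:range}) with $v=v_{n}$ and $z=z_{n}$, and let $u=v_{n}+z_{n}-v_{n+1}$. Applying Lemma \ref{L:multipliers} conditionally on the earlier choices gives
\[\EE|u|_{12}\leq C\sqrt{M}\delta_{n}^{1/3}\,\EE|v_{n}|_{2}+C\delta_{n}^{-2/3}\,\EE|z_{n}|_{2}\leq C_{1}\delta_{n}^{1/3}.\]
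Split $u$ by Lemma \ref{L:truncate} with $\lambda=\delta_{n}^{-1/6}$, and put $s_{n+1}=s_{n}+u'$ and $z_{n+1}=u''$. Then $\EE|u'|_{\infty}\leq C_{1}\delta_{n}^{1/6}$, and $\EE|u''|_{2}\leq C_{1}\delta_{n}^{7/6}\leq\delta_{n+1}$ by (\ref{E:delta}). This completes the induction.

Take $Q=P_{n}$, where $n$ is so large that $\sqrt{N}\delta_{n}<\eta/2$. Then
\[\EE\,\dist_{\infty}(w,Q\A^{k})\leq\EE|s_{n}|_{\infty}+\sqrt{N}\,\EE|z_{n}|_{2}<\eta.\qedhere\]
\end{proof}

\section{Construction of the Model}\label{S:model}

We now prove Theorem \ref{T:model}. We cut the orbits of $T$ into long segments. By Proposition \ref{P:main}, a single subspace with $k$ generators is uniformly close to most of them. We overwrite the remaining segments with good ones and iterate. The overwriting is the usual device in proofs of the Jewett--Krieger theorem.

If $U$ is an invertible isometry of $E$, then $\A$ acts on $E$ by $af=\sum_{n}a(n)U^{-n}f$. For a composition operator this is convolution along orbits.

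The first lemma reduces multiplicity to $\eps$-containment. It is the Banach space form of Baxter's lemma given in \cite[Lemma 4.1]{BS}, and we recall the argument.

\begin{lemma}\label{L:Baxter}
Suppose that for every finite $F\subseteq E$ and $\eps>0$ there is an $f\in E^{k}$ with $F\subseteq_{\eps}[f]$. Then $\mult(E,U)\leq k$.
\end{lemma}

\begin{proof}
The set $O=\{f\in E^{k}:F\subseteq_{\eps}[f]\}$ is open. By separability and Baire's theorem, it suffices to show that it is dense. Given $g\in E^{k}$, the hypothesis provides $f\in O$ and a $k\times k$ matrix $R(z)$ of real Laurent polynomials with $R(U)f$ as close to $g$ as we wish. Replacing $R(z)$ by $R(rz)+sI$, for suitable real $s$ near $0$ and $r$ near $1$, we may assume that $\det R$ has no zero on the unit circle. Then $R$ is invertible over $\A$, so $[R(U)f]=[f]$ and $R(U)f\in O$.
\end{proof}

For the next two lemmas, assume that $\mu$ is nonatomic and that $k=m_{2}(T)<\infty$. Write $\mathsf{A}_{N}g=\frac{1}{N}\sum_{t=0}^{N-1}g\circ T^{t}$.

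By Alpern's theorem \cite{Alpern}, for every $N$ the space $X$ is, up to a null set, the disjoint union of two Rokhlin towers of heights $N$ and $N+1$, each of measure $1/2$. Let $B_{N}$ be the union of the two bases, and let $\mu_{N}$ be the normalized restriction of $\mu$ to $B_{N}$. Each base has $\mu_{N}$-measure at least $1/3$, and $\frac{1}{N+1}\leq\mu(B_{N})\leq\frac{1}{N}$.

\begin{lemma}\label{L:base}
If $g\in L^{\infty}(X,\mu)$, then $\int|\mathsf{A}_{N}g-\int g\,d\mu|\,d\mu_{N}\to0$.
\end{lemma}

\begin{proof}
Assume $\int g\,d\mu=0$ and fix $K$. We have $|\mathsf{A}_{N}g|\leq\mathsf{A}_{N}|\mathsf{A}_{K}g|+2K\|g\|_{\infty}/N$. The sets $T^{t}B_{N}$, $0\leq t<N$, are disjoint, so the $\mu_{N}$-integral of the first term is at most $2\|\mathsf{A}_{K}g\|_{1}$. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{definition}
A \emph{dictionary} over a finite alphabet $A$ is a set $D\subseteq A^{L}\cup A^{L+1}$, for some $L\geq1$, which contains words of both lengths and in which no letter occurs both in an initial position and in a noninitial position. Let $\Sigma(D)\subseteq A^{\ZZ}$ be the subshift of all bi-infinite concatenations of words of $D$, with the shift $(Sy)_{t}=y_{t+1}$. A \emph{coding} is a measurable map $\pi\colon X\to A^{\ZZ}$ with $\pi T=S\pi$. We put $d(\pi,\pi')=\mu\{x:\pi(x)_{0}\neq\pi'(x)_{0}\}$.
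\end{definition}

The places where words begin in $y\in\Sigma(D)$, which we call \emph{cuts}, can be read off from the letters of $y$.

\begin{lemma}\label{L:step}
Let $D$ be a dictionary over $A$, let $\pi\colon X\to\Sigma(D)$ be a coding, let $r\in\NN$ and let $0<\eps<1/2$. Let $\mathcal{F}$ be the set of functions $A^{\ZZ}\to[-1,1]$ which depend only on the coordinates $0,\dots,r-1$. There are a dictionary $D'$ over $A\times\{0,1\}$ and a coding $\pi'\colon X\to\Sigma(D')$ with the following properties, where $\rho\colon\Sigma(D')\to A^{\ZZ}$ erases the second component.

(a) $\rho(\Sigma(D'))\subseteq\Sigma(D)$ and $d(\rho\pi',\pi)<\eps$.

(b) $\{F\circ\rho:F\in\mathcal{F}\}\subseteq_{4\eps}[g]$ for some $g\in C(\Sigma(D'))^{k}$.

(c) $|\int F\circ\rho\,d\nu-\int F\circ\pi\,d\mu|\leq\eps$ for every $F\in\mathcal{F}$ and every invariant probability measure $\nu$ on $\Sigma(D')$.
\end{lemma}

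\begin{proof}
Let $h=(h_{1},\dots,h_{M})$ list the indicator functions of the $M=|A|^{r}$ cylinders on the coordinates $0,\dots,r-1$. Every $F\in\mathcal{F}$ is $\sum_{j}c_{j}h_{j}$ with $|c_{j}|\leq1$. Let $\delta$ be given by Proposition \ref{P:main} for $M$ and $\eta=\eps^{2}/4$. Since $m_{2}(T)=k$, there are a finitely supported $P\in\A^{M\times k}$ and $f\in L^{2}(X)^{k}$ such that
\[z=h\circ\pi-Pf\quad\mbox{satisfies}\quad\sum_{j}\|z_{j}\|_{2}<\delta.\]
We may take $f$ bounded. Below, $N$ is large, and implied constants are independent of $N$ and $x$.

\emph{Step 1: words.} Let $L,L+1$ be the lengths in $D$. Every integer $\geq L^{2}$ is the length of a concatenation of words of $D$. Fix one such concatenation of each length and call it a filler. Fix also a concatenation $V$ of length $|V|\geq r$, and put $b=|V|+L^{2}+L$.

Let $x\in B_{N}$ lie in the base of the tower of height $n\in\{N,N+1\}$. Let $s$ be the first cut of $\pi(x)$ with $s\geq|V|+L^{2}$, and $s'$ the last cut with $s'\leq n-L^{2}$. Define $W(x)$ to be $V$, followed by the filler of length $s-|V|$, the word $\pi(x)_{[s,s')}$, and the filler of length $n-s'$. Thus $W(x)$ is a concatenation of words of $D$, has length $n$, begins with $V$, and agrees with $\pi(x)$ on $[b,n-b)$.

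For such a word $W$ define $w^{W}\in\A^{M}$ as follows. If $0\leq t<|W|$, then $w^{W}(t)$ is the value of $h$ on the $r$ letters of $WV$ starting at position $t$. Otherwise $w^{W}(t)=0$. Then $|w^{W}|_{2}\leq3M$.

\emph{Step 2: good words.} Put $f^{x}(t)=f(T^{t}x)1_{[0,n)}(t)$. The sequences $w^{W(x)}-Pf^{x}$ and $t\mapsto z(T^{t}x)1_{[0,N)}(t)$ differ at $O(1)$ places, all in $I_{-1}\cup I_{0}\cup I_{1}$, and by $O(1)$ at each. Hence
\[|w^{W(x)}-Pf^{x}|_{2}\leq\sum_{j}\big(\mathsf{A}_{N}(z_{j}^{2})(x)\big)^{1/2}+O(N^{-1/2}).\]
Similarly $\frac{1}{n}\sum_{t}w^{W(x)}(t)=\mathsf{A}_{N}(h\circ\pi)(x)+O(1/N)$. By Lemma \ref{L:base}, for large $N$ all $x$ outside a set of $\mu_{N}$-measure less than $\eps/4$ satisfy
\begin{equation}\label{E:typical}
\dist_{2}(w^{W(x)},P\A^{k})<\delta,\qquad\sum_{j}\Big|\frac{1}{n}\sum_{t}w_{j}^{W(x)}(t)-\int h_{j}\circ\pi\,d\mu\Big|<\eps.
\end{equation}
By Proposition \ref{P:main} and Fubini's theorem, we can fix a value of $Q$ for which the $\mu_{N}$-integral of $\dist_{\infty}(w^{W(x)},Q\A^{k})$ over these $x$ is less than $\eps^{2}/4$. Call $x$ \emph{good} if it satisfies (\ref{E:typical}) and this distance is less than $\eps$. By Markov's inequality the other points have $\mu_{N}$-measure less than $\eps/2<1/3$. In particular both bases contain good points.

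\emph{Step 3: the new coding.} Let $D'$ consist of the words $W(x)$ with $x$ good, each given the second component $10\cdots0$. This is a dictionary. Define $\pi'$ by writing $W(x)$, with its second component, up the tower above each good $x$, and a fixed word of $D'$ of the correct length above every other $x\in B_{N}$. Then $\rho(\Sigma(D'))\subseteq\Sigma(D)$ and
\[d(\rho\pi',\pi)\leq\frac{N+1}{N}\cdot\frac{\eps}{2}+\frac{2b}{N}<\eps\]
for large $N$. This proves (a).

Suppose $y\in\Sigma(D')$ consists of the words $W_{i}$ beginning at the cuts $t_{i}$, $i\in\ZZ$. Since every word begins with $V$,
\begin{equation}\label{E:concatenate}
h(\rho S^{t}y)=\sum_{i}w^{W_{i}}(t-t_{i}).
\end{equation}
By the second inequality in (\ref{E:typical}), all limit points of the ergodic averages of $F\circ\rho$ are therefore within $\eps$ of $\int F\circ\pi\,d\mu$. This proves (c).

For each word $W$ of $D'$ choose $g^{W}\in\A^{k}$ so that $u^{W}=w^{W}-Qg^{W}$ has $|u^{W}|_{\infty}<\eps$. Define
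\[g(y)=\sum_{i}g^{W_{i}}(-t_{i}).\]
As $D'$ is finite, the series converges uniformly and $g$ is continuous. By (\ref{E:concatenate}),
\[h(\rho y)-(Qg)(y)=\sum_{i}u^{W_{i}}(-t_{i}).\]
Each block $I_{l}$ contains at most one of the points $-t_{i}$, and $\sum_{j}|u_{j}^{W}(t)|\leq\eps/(1+l^{2})$ for $t\in I_{l}$. Hence, for every $y$,
\[\sum_{j}|h_{j}(\rho y)-(Qg)_{j}(y)|\leq\eps\sum_{l\in\ZZ}\frac{1}{1+l^{2}}<4\eps.\]
Since $(Qg)_{j}\in[g]$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:model}]
By Property 1 we need only a model with $\Mult(S)\leq m_{2}(T)$. If $\mu$ has an atom, then $X$ is a finite cycle and is its own model. If $m_{2}(T)=\infty$, any Jewett--Krieger model will do. So assume that $\mu$ is nonatomic and $k=m_{2}(T)<\infty$.

Choose measurable maps $\beta_{n}\colon X\to K_{n}$ to finite sets whose partitions increase and generate the $\sigma$-algebra. Start with the dictionary $D_{0}=\{1,10\}$ over $A_{0}=\{0,1\}$ and the constant coding $\pi_{0}(x)=\cdots111\cdots$. Suppose $D_{n-1}$ and $\pi_{n-1}$ are given. The words over $A_{n-1}\times K_{n}$ whose first component lies in $D_{n-1}$ form a dictionary, and $x\mapsto(\pi_{n-1}(x)_{t},\beta_{n}(T^{t}x))_{t\in\ZZ}$ is a coding into its subshift. Apply Lemma \ref{L:step} to these with $r=n$ and $\eps=2^{-n-1}$. We obtain a dictionary $D_{n}$ over $A_{n}=A_{n-1}\times K_{n}\times\{0,1\}$ and a coding $\pi_{n}$.

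By (a) we can form the inverse limit $Z$ of the subshifts $\Sigma(D_{n})$ under the coordinate projections. By (a) and the Borel--Cantelli lemma, for almost every $x$ each letter of the projection of $\pi_{n}(x)$ to $\Sigma(D_{m})$ is eventually constant in $n$. The limit is an equivariant measurable map $\pi\colon X\to Z$. Let $\nu=\pi_{*}\mu$. The $K_{n}$-component of $\pi(x)_{0}$ equals $\beta_{n}(x)$ outside a set of measure at most $2^{-n}$. So $\pi$ generates the $\sigma$-algebra of $X$ modulo null sets, and is an isomorphism onto $(Z,\nu,S)$.

Take finitely many locally constant functions on $Z$. After a common shift and rescaling, they all come from the class $\mathcal{F}$ of stage $n$, for every large $n$. Such functions are dense in $C(Z)$. Thus (b) and Lemma \ref{L:Baxter} show that $C(Z)$ is generated by $k$ orbits, and (c) shows that $Z$ has only one invariant probability measure.

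Let $Y=\supp\nu$. Every nonempty closed invariant subset of $Y$ carries an invariant measure, which must be $\nu$, so $Y$ is minimal. It is zero-dimensional, and it has no isolated point because $\nu$ is nonatomic. Finally $C(Y)$ is an equivariant quotient of $C(Z)$, so it is generated by $k$ orbits.
\end{proof}

\section{The Case of the Skew Shift}\label{S:skew}

In this section we prove Theorem \ref{T:skew}. Functions with mutually singular spectral measures all lie in the cyclic space of their sum. So it is enough to move finitely many given functions, by small amounts in $L^{p}$, until their spectra are disjoint. We first do this for the Hermite expansion, then transfer the result to a torus of large dimension, and then to $T$. The first transfer is Beckner's use of the central limit theorem \cite{Beckner}. A related fact is that the first $N$ Walsh functions are close in $L^{p}$, $p<2$, to a subspace of dimension $o(N)$; see \cite{Malykhin}.

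The two lemmas use complex scalars. Let $\gamma$ be the standard Gaussian measure on $\RR$, and define the Hermite polynomials by $e^{sx-s^{2}/2}=\sum_{m}H_{m}(x)s^{m}/m!$. For $|\omega|\leq1$, let $\Gamma_{\omega}$ be the contraction of $L^{2}(\gamma)$ with $\Gamma_{\omega}H_{m}=\omega^{m}H_{m}$.

\begin{lemma}\label{L:Gauss}
Let $1<p<2$, let $\Omega$ be a finite set of nonreal complex numbers of modulus one, and let $I\subseteq\RR$ be a nonempty open interval. For every $\eps>0$ there is a real $F\in C_{c}^{\infty}(I)$ with $\|\Gamma_{\omega}F-1\|_{L^{p}(\gamma)}<\eps$ for all $\omega\in\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is closed under conjugation. It then suffices to find a complex $F$ and take its real part. Let $q>2$ be conjugate to $p$. Suppose that $g_{\omega}\in L^{q}(\gamma)$ satisfy
\[\sum_{\omega\in\Omega}\int g_{\omega}\,\Gamma_{\omega}F\,d\gamma=0\quad\mbox{for all }F\in C_{c}^{\infty}(I).\]
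By the Hahn--Banach theorem, it is enough to show that $\sum_{\omega}\int g_{\omega}\,d\gamma=0$. The operator $\Gamma_{\omega}$ is symmetric for the bilinear pairing, so $G=\sum_{\omega}\Gamma_{\omega}g_{\omega}$ vanishes almost everywhere on $I$.

For $|\zeta|<1$, Mehler's formula says that $\Gamma_{\zeta}g(x)=\int K_{\zeta}(x,y)g(y)\,d\gamma(y)$, where
\[K_{\zeta}(x,y)=(1-\zeta^{2})^{-1/2}\exp\Big(\frac{2\zeta xy-\zeta^{2}(x^{2}+y^{2})}{2(1-\zeta^{2})}\Big).\]
Let $\zeta=r\omega$ with $0\leq r\leq1$. Then $|1-\zeta^{2}|$ is bounded below and $\operatorname{Re}\frac{\zeta^{2}}{1-\zeta^{2}}\geq-\frac{1}{2}$. So $|K_{\zeta}(x,y)|\leq Ce^{y^{2}/4+C|y|}$, uniformly in $r$ and for $x$ in a compact subset of $\CC$. This majorant lies in $L^{p}(\gamma)$ because $p<2$. Letting $r\to1$, we see that $\Gamma_{\omega}g_{\omega}$ agrees almost everywhere with the entire function $\int K_{\omega}(\cdot,y)g_{\omega}(y)\,d\gamma(y)$. Thus $G$ is entire, and so $G=0$. Therefore $\sum_{\omega}\int g_{\omega}\,d\gamma=\int G\,d\gamma=0$.
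\end{proof}

For $J\in\NN$ and $t\in\RR$, let $V_{t}$ be the unitary on $L^{2}(\TT^{J})$ which multiplies the character $e(\mathbf{m}\cdot\theta)$, $\mathbf{m}\in\ZZ^{J}$, by $e(t|\mathbf{m}|^{2})$. Put $\xi_{j}=\sqrt{2/J}\cos2\pi\theta_{j}$ and $Z_{J}=\xi_{1}+\dots+\xi_{J}$.

\begin{lemma}\label{L:CLT}
If $F\in C_{c}^{\infty}(\RR)$ and $1\leq p\leq2$, then
\[\limsup_{J\to\infty}\|V_{t}(F\circ Z_{J})-1\|_{L^{p}(\TT^{J})}\leq\|\Gamma_{e(t)}F-1\|_{L^{p}(\gamma)}.\]
\end{lemma}

\begin{proof}
Let $\sigma_{m}$ be the $m$-th elementary symmetric polynomial in the $\xi_{j}$. All its frequencies satisfy $|\mathbf{m}|^{2}=m$, so $V_{t}\sigma_{m}=e(mt)\sigma_{m}$. As formal power series,
\[\sum_{m}\sigma_{m}s^{m}=\exp\Big(\sum_{r\geq1}\frac{(-1)^{r-1}s^{r}}{r}\sum_{j}\xi_{j}^{r}\Big).\]
In every $L^{q}$ with $q<\infty$, the variables $Z_{J}$ are bounded, $\sum_{j}\xi_{j}^{2}\to1$, and $\sum_{j}\xi_{j}^{r}\to0$ for $r\geq3$. Hence $\|m!\sigma_{m}-H_{m}\circ Z_{J}\|_{2}\to0$. It follows that
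\[\|V_{t}(G\circ Z_{J})-(\Gamma_{e(t)}G)\circ Z_{J}\|_{2}\to0\]
for every polynomial $G$. By the central limit theorem and the moment bounds, $\int\Phi\circ Z_{J}\to\int\Phi\,d\gamma$ for continuous $\Phi$ of polynomial growth. So the limit superior in the statement is at most
\[\|F-G\|_{L^{2}(\gamma)}+\|\Gamma_{e(t)}G-1\|_{L^{p}(\gamma)}.\]
Let $G\to F$ in $L^{2}(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:skew}]
Let $Uf=f\circ T$, regard $\alpha$ as a real number, and put $\beta=\alpha/2$. For the character $\chi(x,y)=e(lx+ky)$ we have
\begin{equation}\label{E:orbit}
U^{n}\chi=\chi\cdot e\big(knx+2ln\beta+k(n^{2}-n)\beta\big).
\end{equation}
In particular the characters with $k\neq0$ span a subspace with countable Lebesgue spectrum. So $m_{2}(T)=\infty$. By Property 1 it remains to prove that $m_{p}(T)=1$ for $1<p<2$.

Let $h_{1},\dots,h_{M}$ be real trigonometric polynomials whose frequencies satisfy $|l|,|k|\leq K$. Write $h_{j}=h_{j}^{0}+h_{j}^{1}$, where $h_{j}^{0}$ collects the terms with $k=0$. Fix $\eps>0$ and an irrational $\tau$. Apply Lemma \ref{L:Gauss} to $M$ disjoint intervals, and then apply Lemma \ref{L:CLT}. For some $J$ we obtain smooth, real, even functions $\Phi_{1},\dots,\Phi_{M}$ on $\TT^{J}$ with disjoint supports and
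\begin{equation}\label{E:Phi}
\|V_{k\tau}\Phi_{j}-1\|_{p}<\eps\qquad(0<|k|\leq K).
\end{equation}

By Weyl's theorem, $(n\beta,n^{2}\beta)$ is equidistributed in $\TT^{2}$. Write $\|\cdot\|$ for the distance to $\ZZ$. Given $0<\eta<1$, put $n_{0}=1$ and choose integers $n_{1},\dots,n_{J}$ successively so that
\[n_{i}>n_{i-1}/\eta,\qquad\|n_{i}\beta\|<\eta/n_{i-1},\qquad\|n_{i}^{2}\beta-\tau\|<\eta.\]
Let $\mathbf{n}=(n_{1},\dots,n_{J})$. For each fixed $\mathbf{m}\in\ZZ^{J}$, as $\eta\to0$ we have
\begin{equation}\label{E:phases}
(\mathbf{m}\cdot\mathbf{n})\beta\to0,\qquad(\mathbf{m}\cdot\mathbf{n})^{2}\beta\to|\mathbf{m}|^{2}\tau\quad\mbox{in }\TT.
\end{equation}
Moreover $\mathbf{m}\cdot\mathbf{n}\neq0$ eventually if $\mathbf{m}\neq0$. So for $k\neq0$ the distribution of $kx\mathbf{n}$, with $x$ uniform in $\TT$, tends to Haar measure on $\TT^{J}$.

Define $R_{j}=\sum_{\mathbf{m}}\widehat{\Phi}_{j}(\mathbf{m})U^{\mathbf{m}\cdot\mathbf{n}}$. The coefficients are real and absolutely summable. By (\ref{E:orbit}) and (\ref{E:phases}),
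\[\sup_{x,y}\big|R_{j}\chi(x,y)-\chi(x,y)\,(V_{k\tau}\Phi_{j})(kx\mathbf{n})\big|\to0.\]
Hence $\|R_{j}\chi-\chi\|_{p}\to\|V_{k\tau}\Phi_{j}-1\|_{p}$ for $k\neq0$. By (\ref{E:Phi}), for small $\eta$ the real functions $u_{j}=R_{j}h_{j}^{1}$ satisfy
\[\|u_{j}-h_{j}^{1}\|_{p}\leq\eps\|\widehat{h}_{j}\|_{l^{1}}.\]

The spectral measure of $u_{j}$ is that of $h_{j}^{1}$ multiplied by $\Phi_{j}(\theta\mathbf{n})^{2}$. These measures are therefore continuous and mutually singular. The function $u_{0}=\sum_{|l|\leq K}e(lx)$ is a sum of eigenfunctions with distinct eigenvalues. By the spectral theorem, the cyclic space of $f=u_{0}+u_{1}+\dots+u_{M}$ in complex $L^{2}$ contains every $h_{j}^{0}+u_{j}$. Taking real parts of the approximating sums, we find that $h_{j}^{0}+u_{j}\in[f]$ in real $L^{p}$. Since $\eps$ is arbitrary and trigonometric polynomials are dense, Lemma \ref{L:Baxter} gives $m_{p}(T)=1$.
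\end{proof}

\section{Simple Spectrum Without Towers}\label{S:funny}

We finish by proving Theorem \ref{T:funny}. We bound the probability that an orbit nearly matches a prescribed word, which is the strategy of Dooley and Quas \cite{DQ}. The bound comes from Gaussian concentration.

\begin{definition}\label{D:funny}
An automorphism $T$ of a nonatomic space has \emph{funny rank one} if the following holds for every finite-valued measurable function $\beta$ and every $\eps>0$. There are a finite $\Lambda\subseteq\ZZ$, values $(W_{n})_{n\in\Lambda}$ and a set $B$, such that the sets $T^{n}B$, $n\in\Lambda$, are disjoint and
\[\sum_{n\in\Lambda}\mu(T^{n}B\cap\{\beta=W_{n}\})>1-\eps.\]
\end{definition}

Refining $\beta$ so that its level sets are small, we can force $|\Lambda|$ to be arbitrarily large.

We use two published results. Call $K\subseteq\TT$ \emph{independent} if no nontrivial integer combination of distinct points of $K$ is zero. K\"orner \cite{Korner} proved that if $\phi>0$ and $n^{a}\phi(n)\to\infty$ for all $a>0$, then some probability measure $\lambda$ with independent support satisfies $|\widehat{\lambda}(n)|\leq\phi(|n|)$ for $n\neq0$. Second, a Gaussian automorphism has simple spectrum if its spectral measure is continuous and is carried by $K\cup(-K)$ for an independent $K$ \cite[Chapter 14]{CFS}.

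\begin{proof}[Proof of Theorem \ref{T:funny}]
Take $\lambda$ as above for $\phi(n)=\log^{-2}(n+2)$. Its Fourier coefficients tend to zero, so it is continuous. Let $T$ be the shift of the centered stationary Gaussian process $(G_{n})$ with covariance $\operatorname{Re}\widehat{\lambda}(n)$. Then $T$ is mixing and has simple spectrum.

Put $\psi(t)=\min(1,\max(0,-t))$, $c=\EE\psi(G_{0})>0$ and $\eps=c/8$. Suppose that $T$ has funny rank one. Take $\Lambda,W,B$ for $\beta=\sgn G_{0}$, with $N=|\Lambda|$ large. Let $\vartheta$ be the proportion of $n\in\Lambda$ for which $\sgn G_{n}\neq W_{n}$. Then $N\int_{B}(1-\vartheta)\,d\mu>1-\eps$ and $N\mu(B)\leq1$. So $N\mu(B)>1-\eps$ and $N\int_{B}\vartheta\,d\mu<\eps$. By Markov's inequality,
\begin{equation}\label{E:ball}
\mu\{\vartheta\leq c/2\}\geq\frac{1}{2N}.
\end{equation}

On the other hand $\vartheta\geq H$, where $H=\frac{1}{N}\sum_{n\in\Lambda}\psi(W_{n}G_{n})$. The function $H$ has mean $c$ and is $N^{-1/2}$-Lipschitz in $(G_{n})_{n\in\Lambda}$ for the Euclidean norm. The norm of the covariance matrix of this vector is at most its largest absolute row sum, which is at most $1+2\sum_{n=1}^{N}\phi(n)\leq CN/\log^{2}N$. The Gaussian concentration inequality gives
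\[\mu\{\vartheta\leq c/2\}\leq\mu\{H\leq c/2\}\leq\exp\Big(-\frac{c^{2}\log^{2}N}{8C}\Big).\]
This contradicts (\ref{E:ball}) for large $N$.
\end{proof}

\section{Closing Remarks}

Our results leave three questions open. The function $p\mapsto m_{p}(T)$ is nondecreasing, is constant on $[2,\infty)$, and can jump at $2$. We do not know whether it can jump at any other $p>1$.

\begin{question}
Is $m_{p}(T)$ constant on $1<p<2$ for every ergodic $T$?
\end{question}

Theorem \ref{T:model} identifies the least topological multiplicity of a model, and the model we build is an inverse limit of subshifts.

\begin{question}
Which values above $m_{2}(T)$ are topological multiplicities of strictly ergodic models of $T$? If $m_{2}(T)<\infty$, is the least value attained by a subshift?
\end{question}

The dimension in \cite{Hayes} is defined for all sofic groups. In contrast, Proposition \ref{P:main} relies on the Fourier transform, and Lemma \ref{L:Baxter} relies on the density of invertible matrices over $\A$.

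\begin{question}
Does Theorem \ref{T:model} hold for free ergodic actions of every countable amenable group?
\end{question}

\end{document}
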